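\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dhat}{\widehat{d}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\est}{est}
\newcommand{\algbox}[1]{\noindent\fbox{\begin{minipage}{6.3in}#1\end{minipage}}}

\begin{document}

\title{Approximate Min-Degree Elimination Orderings\\ by Rejection Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum degree heuristic orders the pivots of sparse Gaussian elimination
by always removing a vertex of least degree from the graph of non-zeros.
Fahrbach, Miller, Peng, Sawlani, Wang, and Xu showed that an ordering in which
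every pivot has degree within a factor $1+\epsilon$ of the minimum can be found
in $O(m\log^5 n\,\epsilon^{-2})$ time. We give a short, self-contained proof of
their theorem.

The proof rests on one observation: the \emph{exact} degree of a vertex can be
computed for the price of pivoting it, and all pivots together are cheap.
We can therefore use a degree sketch only to propose pivots, and correct each
proposal by rejection sampling. The accepted pivots follow a distribution that
does not involve the sketch. The sampling-based degree estimator and the
exponential order statistics of the earlier proof are no longer needed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The cost of solving a sparse linear system by Gaussian elimination depends
heavily on the order of the pivots, since each pivot can create new non-zeros,
called fill. In the graph of non-zeros, a pivot deletes a vertex and turns its
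neighborhood into a clique. The minimum degree heuristic always pivots a vertex
with the fewest neighbors, and its variants are standard in sparse direct
solvers~\cite{GL89,ADD96}.

Following this rule exactly is unlikely to be possible in nearly-linear
time~\cite{FMP17,CFF21}. Fahrbach, Miller, Peng, Sawlani, Wang, and
Xu~\cite{FMP17,FMP18} showed that it can be followed approximately, even when
the fill is far too large to write down. Our purpose is to give a simpler proof
of their main theorem.

\begin{theorem}
\label{thm:main}
Let $A$ be an $n\times n$ symmetric positive definite matrix with $m$
non-zeros, and let $0<\epsilon\le 1$. There is a randomized algorithm that runs
in $O(m\log^5 n\,\epsilon^{-2})$ time and, with high probability, outputs a
$(1+\epsilon)$-approximate greedy min-degree ordering of the graph of $A$.
\end{theorem}

The obstacle is adaptivity. A random sketch can track all degrees along any
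ordering that is fixed in advance, but an ordering chosen from the sketch's own
answers is not fixed in advance. The earlier proof defines the ordering by a
second source of randomness, and uses the sketch only to find that ordering
quickly. We keep this plan and replace the three components that carry it out.
\begin{enumerate}
\item The earlier proof develops a second degree estimator, based on sampling
entries of an implicit matrix. We compute the degree of a candidate exactly, by
reading all but the largest of the cliques that contain it.
\item The earlier proof perturbs degrees by exponential variables, generates
their order statistics within buckets, and trims the resulting candidates. We
propose one vertex at a time and flip one coin.
\item The earlier proof maintains many sketches in mergeable heaps, analyzed by
a potential function. We use one random key per vertex, and the bound on the
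cost of the pivots also pays for the sketch.
\end{enumerate}
The only result that we use without proof is the Chernoff bound.

Section~\ref{sec:prelim} fixes notation and discusses earlier work, and
Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:sketch}
describes the sketch. Section~\ref{sec:reject} gives the algorithm and proves
Theorem~\ref{thm:main} from two statements about data structures, which are
proved in Sections~\ref{sec:exact} and~\ref{sec:maintain}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Gaussian Elimination and Cliques}
\label{subsec:cliques}

Let $G=(V,E)$ be the graph of the off-diagonal non-zeros of $A$, so that
$m=n+2|E|\le n^2$. We assume $n\ge2$, and as usual we ignore numerical
cancellation. \emph{Pivoting} a vertex makes its neighbors pairwise adjacent
and then deletes it. The current graph on the remaining vertices is the
\emph{fill graph}. We write $N[u]$ for the neighborhood of $u$ in the fill
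graph, including $u$ itself, and set
\[
  d(u)=|N[u]|=\deg(u)+1 .
\]

We represent the fill graph by a list of vertex sets, called \emph{cliques},
such that
\begin{equation}
\label{eq:union}
  N[u]=\bigcup_{C\ni u}C\qquad\text{for every remaining vertex }u.
\end{equation}
Initially the list consists of all singletons and all edges, whose sizes sum to
$m$. To pivot $v$, let $K$ be a largest clique containing $v$, with ties broken
by position in the list. We replace the contents of $K$ by
$N[v]\setminus\{v\}$ and discard the other cliques containing $v$. We regard
$K$ as the same clique before and after, and say that it is \emph{kept}.
This preserves~\eqref{eq:union}: for a neighbor $u$ of $v$ the union becomes
$(N[u]\cup N[v])\setminus\{v\}$, and the cliques of a non-neighbor do not
change. The work of a pivot is measured by
\[
  \cost(u)=1+\sum_{C\ni u}|C|-\max_{C\ni u}|C| ,
\]
which, like $N[u]$ and $d(u)$, refers to the current state.

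\subsection{Approximate Min-Degree Orderings}

\begin{definition}
An ordering $\sigma=(v_1,\dots,v_n)$ of $V$ is a \emph{$(1+\epsilon)$-approximate
greedy min-degree ordering} if, for every $t$, the fill graph obtained by
pivoting $v_1,\dots,v_{t-1}$ satisfies
$\deg(v_t)\le(1+\epsilon)\min_u\deg(u)$.
\end{definition}

\subsection{Randomized Tools}

Like~\cite{FMP17}, we compute with real random variables. Drawing a uniform
number from $(0,1)$, arithmetic, comparisons, $\exp$, and $\ln$ take unit time.
For a constant $\gamma\ge4$, set
\[
  \lambda=\gamma\ln n,\qquad
  \beta=3\lambda/\epsilon,\qquad
  k=\lceil 8\beta^2\lambda\rceil,\qquad
  B=m(1+\log_2 m).
\]
Thus $\beta\ge2$, $k=O(\log^3 n\,\epsilon^{-2})$, and $B=O(m\log n)$. The
algorithm will fail with probability at most $5n^2e^{-\lambda}=5n^{2-\gamma}$,
which is the meaning of ``with high probability'' in Theorem~\ref{thm:main}.

\begin{lemma}[Chernoff bounds; see~{\cite[Chapter 1]{DP09}}]
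\label{lem:chernoff}
Let $Z$ be a sum of independent random variables with values in $[0,R]$, and
let $0<\delta\le1$. If $\E Z\le\mu$, then
$\Pr[Z\ge(1+\delta)\mu]\le e^{-\delta^2\mu/(3R)}$. If $\E Z=\mu$, then
$\Pr[Z\le(1-\delta)\mu]\le e^{-\delta^2\mu/(2R)}$.
\end{lemma}

\subsection{Related Works}

\subsubsection*{Computing Elimination Orderings}

Minimizing the total fill is NP-hard~\cite{Yan81}. The widely used AMD
algorithm~\cite{ADD96} works with upper bounds on the degrees, and does not
promise a pivot of nearly minimum degree. Cummings, Fahrbach, and
Fatehpuria~\cite{CFF21} compute an exact min-degree ordering in $O(nm)$ time,
and rule out $O(nm^{1-\theta})$ time for every $\theta>0$ under the strong
exponential time hypothesis. The only earlier proofs of Theorem~\ref{thm:main}
that we know are in~\cite{FMP17} and its conference version~\cite{FMP18}, both
of which use the three components listed above.

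The representation by cliques is classical~\cite{GL89} and is also used
in~\cite{CFF21}. Merging smaller sets into a larger one is a standard device,
which~\cite{FMP17} uses to maintain its graph. What we add is that the same
amortization pays for exact degree queries.

\subsubsection*{Estimating Sizes of Sets}

Estimating the size of a union from its smallest random keys goes back to
Cohen~\cite{Coh97}. The estimator based on the $k$-th smallest key is analyzed
by Bar-Yossef et al.~\cite{BJK02}. Passing small keys from a clique to its
members as pivots occur is an idea of~\cite{FMP17}.

\subsubsection*{Removing Dependencies on Internal Randomness}

Two further ideas come from~\cite{FMP17}: defining the pivots independently of
the sketch, and paying for the test of a candidate by its constant chance of
being pivoted. Our distribution on pivots is the exponential mechanism of
McSherry and Talwar~\cite{MT07} with score $-\ln d(u)$. Cohen-Addad et
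al.~\cite{CLN20} use rejection sampling in $k$-means++ seeding to make the
chosen centers independent of a random embedding. Van den Brand et
al.~\cite{BGJ22} handle adaptive updates by simulating a noise distribution
centered at the exact answer. Our rejection step applies the same principle.

\section{Overview}
\label{sec:overview}

Consider the \emph{ideal process}, which at every step pivots a remaining
vertex $u$ with probability proportional to $d(u)^{-\beta}$. The exponent is
large enough that, with high probability, every pivot has nearly minimum
degree. The process makes no reference to a sketch, so a sketch is likely to be
accurate along the ordering that it produces.

To simulate the process, we maintain estimates $\dhat(u)$ within a factor
$e^{1/\beta}$ of $d(u)$. Then $\dhat(u)^{-\beta}$ is within a factor $e$ of
$d(u)^{-\beta}$. We propose $u$ with probability proportional to
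$\dhat(u)^{-\beta}$, and accept it with probability
$e^{-1}(\dhat(u)/d(u))^\beta$. The estimate cancels from the product, so the
accepted vertex has exactly the ideal distribution.

This requires the exact value of $d(u)$, which we can find by reading
$\cost(u)$ entries of the cliques. A single query may be expensive. However, the
costs of the pivots sum to $O(m\log n)$ in any ordering, and every queried
vertex is pivoted with probability at least $e^{-2}$. The rejected queries are
thus paid for by the accepted ones.

\section{Sketching Fill Degrees}
\label{sec:sketch}

Give each vertex $w$ an independent uniform \emph{key} $x_w\in(0,1)$. The keys
are distinct almost surely. For a set $X\subseteq V$, let $\low(X)$ consist of
its $k$ vertices with the smallest keys, or of all of $X$ if $|X|<k$. Define
\[
  \est(X)=
  \begin{cases}
    |X| & \text{if }|X|<k,\\
    k/\tau & \text{otherwise, where $\tau$ is the $k$-th smallest key in $X$.}
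  \end{cases}
\]
This value depends only on $\low(X)$. We call a nonempty set $X$
\emph{accurate} if $e^{-1/\beta}\le\est(X)/|X|\le e^{1/\beta}$.

\begin{theorem}
\label{thm:sketch}
There is a data structure that maintains the cliques and the values
$\dhat(u)=\est(N[u])$ under pivots. Its state is determined by the keys and the
pivots so far. Its operation \textsc{Propose} uses fresh randomness to return a
remaining vertex $u$ with probability proportional to $\dhat(u)^{-\beta}$, in
$O(\log n)$ time.

There is also a bound $T=O(kB\log n)$ with the following property. Call the
keys \emph{good} for an ordering $\sigma$ if, when we pivot in the order
$\sigma$,
\begin{enumerate}
\item before each pivot, $N[u]$ is accurate for every remaining vertex $u$, and
\item the initialization and all the pivots take time at most $T$.
\end{enumerate}
Then for each fixed $\sigma$, the keys are good with probability at least
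$1-3n^2e^{-\lambda}$.
\end{theorem}

The data structure is given in Section~\ref{sec:maintain}. Its accuracy comes
from the following standard calculation.

\begin{lemma}
\label{lem:accurate}
A fixed nonempty set $X$ is accurate with probability at least
$1-2e^{-\lambda}$.
\end{lemma}

\begin{proof}
We may assume $|X|\ge k$. Let $\eta=1/\beta\le1/2$.

If $\est(X)>e^{\eta}|X|$, then at least $k$ keys of $X$ lie below
$e^{-\eta}k/|X|$. The expected number of such keys is $\mu=e^{-\eta}k\ge k/2$,
and $k\ge(1+\eta)\mu$. By Lemma~\ref{lem:chernoff}, this has probability at most
$e^{-\eta^2k/6}$.

If $\est(X)<e^{-\eta}|X|$, then $e^{\eta}k/|X|<1$ and fewer than $k$ keys of
$X$ lie below this threshold. The expected number is $\mu=e^{\eta}k\ge k$, and
$k\le(1-\eta/2)\mu$. This has probability at most $e^{-\eta^2k/8}$.

Both probabilities are at most $e^{-\lambda}$ by the choice of $k$.
\end{proof}

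\section{Decorrelating Pivots by Rejection Sampling}
\label{sec:reject}

The algorithm appears in Figure~\ref{fig:main}. Besides the sketch, it uses the
following fact, which is proved in Section~\ref{sec:exact}.

\begin{theorem}
\label{thm:exact}
The cliques can be stored so that computing $d(u)$ exactly, and updating the
cliques for a pivot on $u$, each take $O(\cost(u)\log n)$ time. For every
ordering $(v_1,\dots,v_n)$,
\[
  \sum_{t=1}^n\cost(v_t)\le B,
\]
where $\cost(v_t)$ is evaluated just before $v_t$ is pivoted.
\end{theorem}

\begin{figure}[H]
\algbox{
$\textsc{RejectionMinDegree}(G,\epsilon)$
\begin{enumerate}
\item Draw the keys and initialize the data structure of
Theorem~\ref{thm:sketch}.
\item While vertices remain, perform the following \emph{trial}:
  \begin{enumerate}
  \item Set $u\leftarrow\textsc{Propose}()$, and compute $d(u)$ exactly.
  \item Let $q$ be the point of $[e^{-2},1]$ nearest to
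  $e^{-1}\bigl(\dhat(u)/d(u)\bigr)^{\beta}$.
  \item With probability $q$, \emph{accept} $u$: append it to the output and
  pivot it.
  \end{enumerate}
\end{enumerate}
}
\caption{The ordering algorithm.}
\label{fig:main}
\end{figure}

\subsection{The Distribution of the Ordering}

Let $\pi(\sigma)$ be the probability that the ideal process of
Section~\ref{sec:overview} produces $\sigma$. Let $\mathcal{A}$ be the set of
$(1+\epsilon)$-approximate greedy min-degree orderings.

\begin{lemma}
\label{lem:ideal}
We have $\pi(\mathcal{A})\ge1-n^2e^{-\lambda}$.
\end{lemma}

\begin{proof}
Let $\delta$ be the minimum degree at some step. A given vertex with
$d(u)>(1+\epsilon/2)(\delta+1)$ is chosen at this step with probability at most
$(1+\epsilon/2)^{-\beta}\le e^{-\epsilon\beta/3}=e^{-\lambda}$. By a union bound
over steps and vertices, with probability at least $1-n^2e^{-\lambda}$ every
pivot $v$ satisfies $\deg(v)\le\delta+\epsilon(\delta+1)/2$. If $\delta\ge1$,
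the right side is at most $(1+\epsilon)\delta$. If $\delta=0$, it is less than
$1$, so $\deg(v)=0$.
\end{proof}

\begin{lemma}
\label{lem:law}
Fix keys $x$ that are good for an ordering $\sigma$. Given these keys, the
algorithm outputs $\sigma$ with probability exactly $\pi(\sigma)$.
\end{lemma}

\begin{proof}
Suppose that the output so far is a prefix of $\sigma$. Every $N[u]$ is then
accurate, so $e^{-1}(\dhat(u)/d(u))^\beta$ already lies in $[e^{-2},1]$. With
$W=\sum_w\dhat(w)^{-\beta}$, a trial proposes and accepts $u$ with probability
\[
  \frac{\dhat(u)^{-\beta}}{W}\cdot\frac1e\left(\frac{\dhat(u)}{d(u)}\right)^{\beta}
  =\frac{d(u)^{-\beta}}{eW}.
\]
A rejected trial changes nothing. Hence the next pivot is $u$ with probability
proportional to $d(u)^{-\beta}$, as in the ideal process. Multiplying over the
$n$ steps of $\sigma$ gives the claim.
\end{proof}

\subsection{The Cost of the Trials}

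\begin{lemma}
\label{lem:trials}
For any keys, with probability at least $1-e^{-\lambda}$ the sum of $\cost(u)$
over all trials is at most $2e^2(\lambda+1)B$.
\end{lemma}

\begin{proof}
Let $a_iB$ be the cost of the vertex proposed in trial $i$, and let $I_i$
indicate that it is accepted. After the last trial, set $a_i=I_i=0$. By
Theorem~\ref{thm:exact} we have $\sum_i a_iI_i\le1$. Also $a_i\le1$, because
any remaining vertex is the next pivot in some ordering.

Let $\rho=e^{-2}/2$, and condition on everything before the coin flip of trial
$i$. Since $q\ge2\rho$, and $1-e^{-a}\ge a/2$ for $a\in[0,1]$,
\[
  \E\bigl[e^{-a_iI_i}\bigr]\le1-2\rho\,(1-e^{-a_i})\le e^{-\rho a_i}.
\]
By induction, $\E\exp\bigl(\sum_{i\le j}(\rho a_i-a_iI_i)\bigr)\le1$ for every
$j$, and therefore $\E\exp\bigl(\rho\sum_{i\le j}a_i\bigr)\le e$. Letting
$j\to\infty$ and applying Markov's inequality gives
$\Pr[\rho\sum_ia_i\ge\lambda+1]\le e^{-\lambda}$.
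\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:law}, the probability that the output lies in $\mathcal{A}$
and the keys are good for it equals
\[
  \E_x\sum_{\sigma\in\mathcal{A}}\one[x\text{ is good for }\sigma]\,\pi(\sigma)
  =\sum_{\sigma\in\mathcal{A}}\pi(\sigma)\Pr_x[x\text{ is good for }\sigma].
\]
Each probability on the right concerns a fixed ordering. So
Theorem~\ref{thm:sketch} and Lemma~\ref{lem:ideal} show that the sum is at least
$(1-n^2e^{-\lambda})(1-3n^2e^{-\lambda})\ge1-4n^2e^{-\lambda}$.

Apart from the pivot, a trial takes $O(\cost(u)\log n)$ time. By
Lemma~\ref{lem:trials}, with probability at least $1-5n^2e^{-\lambda}$ the
algorithm therefore outputs an ordering in $\mathcal{A}$ within time
\[
  T+O(\lambda B\log n)=O(kB\log n)=O(m\log^5 n\,\epsilon^{-2}).
\]
Stopping the algorithm if it exceeds this bound makes the bound hold in the
worst case.
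\end{proof}

\section{Computing the Fill Degree of a Single Vertex}
\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Store each clique, with its size, in a balanced search tree under any fixed
order on $V$. For each vertex, store the names of the cliques containing it in
another search tree.

A vertex $u$ lies in at most $\cost(u)$ cliques, so we can scan them to find
the largest one, $K$. The others have $\cost(u)-1$ entries in total. Look up
each entry in $K$, and collect those that are absent in a temporary search tree.
By~\eqref{eq:union} this yields $N[u]\setminus K$, and
$d(u)=|K|+|N[u]\setminus K|$. To pivot $u$, insert these vertices into $K$,
delete $u$ from $K$, and discard the other cliques of $u$, updating the trees
of the affected members. All of this takes $O(\cost(u)\log n)$ time.

To bound the total cost, give each initial clique a pile of tokens, one for
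each of its vertices. There are $m$ tokens. When $v$ is pivoted, combine the
piles of all cliques containing $v$ and give the result to the kept clique.
Every clique then always has at least as many tokens as vertices. Let $H$ be
the clique containing $v$ that had the largest pile. Then
\[
  \cost(v)-1\le\sum_{C\ni v,\ C\ne H}|C|,
\]
so we can pay for $\cost(v)-1$ by charging one unit to each token of these
cliques $C\neq H$. The pile of a charged token at least doubles, and piles never
shrink. Thus each token is charged at most $\log_2m$ times, and the total cost
is at most $n+m\log_2m\le B$.
\end{proof}

\section{Maintaining the Sketch Under Pivots}
\label{sec:maintain}

We store the cliques as in Section~\ref{sec:exact}, with the vertices ordered
by key. Each remaining vertex $u$ also stores a set $S(u)$, initially $N[u]$,
such that
\begin{equation}
\label{eq:invariant}
  \low(C)\subseteq S(u)\subseteq N[u]\qquad\text{for every clique }C\ni u.
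\end{equation}
A vertex that is among the $k$ smallest of a set is also among the $k$ smallest
of any subset containing it:
\begin{equation}
\label{eq:subset}
  \low(X)\cap C\subseteq\low(C)\qquad\text{whenever }C\subseteq X.
\end{equation}
Together with~\eqref{eq:union} and~\eqref{eq:invariant}, this gives
$\low(N[u])\subseteq S(u)\subseteq N[u]$. Hence $\dhat(u)=\est(S(u))$.

We keep $S(u)$ in a balanced search tree ordered by key and augmented with
subtree sizes, so that $\dhat(u)$ can be read in $O(\log n)$ time. The weights
$\dhat(u)^{-\beta}$ are stored at the leaves of a balanced binary tree, with
weight zero for pivoted vertices and subtree sums at the internal nodes.
\textsc{Propose} walks down this tree at random. When $w$ is inserted into
$S(u)$, we record $u$ in a list at $w$, so that $w$ can later be found and
deleted. A change to one element of $S(u)$, including the update of the weight
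of $u$, takes $O(\log n)$ time.

\begin{figure}[H]
\algbox{
$\textsc{Pivot}(v)$
\begin{enumerate}
\item Update the cliques. Let $K$ and $K'$ be the contents of the kept clique
before and after, and record $\low(K)$ and $\low(K')$.
\item Discard $S(v)$, and delete $v$ from every set $S(u)$ that contains it.
\item\label{line:new} For each $u\in K'\setminus K$, add $\low(K')$ to $S(u)$.
\item\label{line:all} For each $w\in\low(K')\setminus\low(K)$, add $w$ to
$S(u)$ for all $u\in K'$.
\end{enumerate}
}
\caption{Updating the sketch.}
\label{fig:pivot}
\end{figure}

The update in Figure~\ref{fig:pivot} preserves~\eqref{eq:invariant}. For the
right inclusion, $N[u]$ loses no vertex other than $v$, and vertices are added
to $S(u)$ only from a clique containing $u$. For the left inclusion, the
surviving cliques other than the kept one are unchanged and do not contain $v$.
New members of the kept clique receive $\low(K')$ in step~\ref{line:new}. Old
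members already hold $\low(K)\setminus\{v\}$, and receive the rest of
$\low(K')$ in step~\ref{line:all}.

\begin{lemma}
\label{lem:insertions}
Let $X=N[v]$ just before the pivot, and let $Y=(X\setminus K)\cup\{v\}$. Then
$|Y|\le\cost(v)$, and $\textsc{Pivot}(v)$ attempts at most
$k|Y|+|X|\cdot|\low(X)\cap Y|$ insertions into the sets $S(u)$.
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:union}, and step~\ref{line:new} attempts
at most $k|Y|$ insertions. For step~\ref{line:all}, pass from $K$ to $X$ and
then to $K'=X\setminus\{v\}$. By~\eqref{eq:subset}, the set
$\low(X)\setminus\low(K)$ lies in $\low(X)\cap(X\setminus K)$. The set
$\low(K')\setminus\low(X)$ has at most one element, and is empty unless
$v\in\low(X)$. Since $v\in K$, we get
$|\low(K')\setminus\low(K)|\le|\low(X)\cap Y|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
It remains to show that the keys are likely to be good for a fixed ordering
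$(v_1,\dots,v_n)$. Let $X_t$ and $Y_t$ be the sets of
Lemma~\ref{lem:insertions} for the pivot $v_t$. Neither these sets nor the
neighborhoods $N[u]$ depend on the keys. At most $n^2$ neighborhoods arise, so
by Lemma~\ref{lem:accurate} all of them are accurate except with probability
$2n^2e^{-\lambda}$.

By Theorem~\ref{thm:exact}, $\sum_t|Y_t|\le B$ and the cliques are updated in
$O(B\log n)$ time. Listing and comparing $\low(K)$ and $\low(K')$ takes
$O(k\log n)$ time per pivot. Each deletion from a set $S(u)$ can be charged to
an earlier insertion. By Lemma~\ref{lem:insertions}, the total time is therefore
\[
  O\bigl((kB+Z)\log n\bigr),\qquad\text{where}\quad
  Z=\sum_t|X_t|\cdot|\low(X_t)\cap Y_t| .
\]
If $X_t$ is accurate, then every key in $\low(X_t)$ is at most $2k/|X_t|$. This
is trivial when $|X_t|<k$, and otherwise follows from $e^{1/\beta}\le2$. So when
all neighborhoods are accurate,
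\[
  Z\le\sum_{w\in V}Z_w,\qquad\text{where}\quad
  Z_w=\sum_{t:\,w\in Y_t}|X_t|\cdot\one\bigl[x_w\le2k/|X_t|\bigr].
\]
The variables $Z_w$ are independent, and their sum has expectation at most
$2k\sum_t|Y_t|\le2kB$.

We next bound their range. For a clique $C$, let $\overline{C}$ be the set of
vertices that ever belong to it. Then
$\sum_C|\overline{C}|\le m+\sum_t|Y_t|\le2B$. If $C$ is kept at step $t$, then
$X_t\subseteq\overline{C}$. A vertex $w$ lies in $Y_t$ for at most two of the
steps that keep $C$, namely when it joins $C$ and when it is pivoted. Hence
$Z_w\le2\sum_C|\overline{C}|\le4B$.

Lemma~\ref{lem:chernoff}, with $R=4B$, $\mu=2kB$, and $\delta=1$, now gives
$\Pr[\sum_wZ_w\ge4kB]\le e^{-k/6}\le e^{-\lambda}$. Thus, except with
probability $(2n^2+1)e^{-\lambda}\le3n^2e^{-\lambda}$, all neighborhoods are
accurate and the total time is $O(kB\log n)$.
\end{proof}

\end{document}
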